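\documentclass[11pt]{amsart}

\title{Alternants, skewing, and Bergeron's hook-component conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\hh}{{\mathfrak h}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\begin{document}

\begin{abstract}
We study the space $H$ of diagonal harmonics for $S_n$ in arbitrarily
many sets of variables, and the subspace $M$ generated from the
Vandermonde determinant by differentiation and polarization. Both are
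$(GL_\infty\times S_n)$-modules. For each of them we prove two
conjectures of F.~Bergeron.

(1) The {\it hook-component conjecture}: the $GL_\infty$-character of the
multiplicity space of the hook $(k+1,1^{n-k-1})$ is obtained from the
character of the alternants by applying the skewing operator $e_k^\perp$.

(2) The {\it length conjecture}: the largest number of rows of a Schur
function occurring in the multiplicity space of a partition $\mu$ is
exactly $n-\mu_1$.

The first result comes from an equality between two spaces of alternating
differential forms. For $M$ we obtain it by restricting to curves through
the origin. This method also applies to every finite Coxeter group, and
to modules generated by determinants with inert variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $S_n$ act simultaneously on $d$ sets of $n$ variables. The {\it
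diagonal harmonics} are the polynomials killed by every invariant
differential operator with constant coefficients and no constant term.
For $d=1$ they are spanned by the derivatives of the Vandermonde
determinant, and form a space of dimension $n!$. For $d=2$, Haiman
\cite{Hai02} proved that the dimension is $(n+1)^{n-1}$ and that the
Frobenius series is $\nabla e_n$. He also proved his {\it operator
conjecture} from \cite{Hai94}: the whole space is generated from the
Vandermonde determinant by derivatives and higher polarization operators.

For general $d$ there are thus two spaces to consider, namely the space
$H$ of all harmonics and the subspace $M$ generated by these operators.
Both carry an action of $GL_d$, and their characters stabilize as $d$
grows \cite{Ber13}. From tables of the stable characters, Bergeron
\cite{Ber20a,Ber22} discovered a relation between different isotypic
components of $S_n$. Removing a vertical strip of size $k$ from the
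$GL$-types of the alternants appeared to produce the $GL$-types that
accompany the hook representation $(k+1,1^{n-k-1})$. This is his {\it
hook-component conjecture}. He also predicted how many sets of variables
each isotypic component needs before all its $GL$-types are visible. This
is his {\it length conjecture}. We prove both, for all $n$, and for $M$
as well as $H$ (Theorems~\ref{t:hook} and~\ref{t:length}).

The hook-component conjecture is related to the study of coinvariants in
{\it superspace}, because skewing by $e_k$ corresponds to adjoining a set
of anticommuting variables \cite{BeRe87,Ber20b,Len25b}. From that point
of view, the earlier results known to us concern at most two further sets
of variables. Swanson and Wallach \cite{SwWa21}, building on Solomon
\cite{Sol63}, determined the alternating harmonic forms in one commuting
set. Lentfer \cite{Len25a} found the sign character for three
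anticommuting sets. For two commuting sets, the hook components and the
superspace alternants are treated in recent preprints of Gorsky and
Mellit \cite{GoMe26} and of Jiang and Lentfer \cite{JiLe26}. In all these
cases the characters can be computed explicitly. We have no such formulas
in general, so we compare the two sides of the conjecture directly, and
show that they are the characters of one and the same space.

For $M$, the comparison rests on restriction to polynomial curves, which
reduces it to a question about one set of variables. Restriction to curves
is also the idea behind Haiman's proof of the operator conjecture
\cite{Hai02}, and the one-set question is answered by Solomon's theorem,
as in \cite{SwWa21}. For $H$ we use an anticommutation relation instead.
Neither argument requires knowing whether $M$ and $H$ are equal.

Bergeron made a third conjecture, which identifies the two-variable
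specializations of all the skewed characters with the symmetric functions
$\Delta'_{e_{n-k-1}}e_n$. We do not prove it here.

Section~\ref{s:conj} contains the definitions and the statements of the
conjectures. They are proved in Sections~\ref{s:hook}
and~\ref{s:length}. In Section~\ref{s:other} we extend the hook-component
theorem to Coxeter groups and to determinants with inert variables, and
give two applications. One is that the alternants of $M$ and of $H$
contain $s_\lambda$ equally often whenever $\lambda$ does not contain
$(3,3,2)$.

\section{The hook-component and length conjectures}\label{s:conj}

\subsection{Harmonics and polarization}\label{ss:defs}

Fix $n\geq1$ and a countably infinite set $\Xcal$ of {\it alphabets}.
Each $x\in\Xcal$ stands for $n$ variables $x_1,\ldots,x_n$. Let $P$ be
the polynomial ring over $\CC$ in all these variables. The group $S_n$
permutes the subscripts, and $G=GL_\infty=\bigcup_d GL_d$ acts by linear
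substitutions of the alphabets. We write $\epsilon$ for the sign
character, and $N^\epsilon$ for the space of alternating elements of an
$S_n$-module $N$.

If $f$ is a monomial in the symbols $x\in\Xcal$, let $f_i\in P$ be the
result of giving every symbol the subscript $i$, and put $p_f=\sum_if_i$.
Let $I$ be the ideal generated by the $p_f$ with $f\neq1$. The space of
{\it harmonics} is
\[
H=\{h\in P: p_f(\partial)h=0\text{ for all }f\neq1\}.
\]
It is the orthogonal complement of $I$ for the $S_n$-invariant pairing
$\langle g,h\rangle=(g(\partial)h)(0)$.

The {\it polarization operators} are
\[
E^{(a)}_{y,x}=\sum_{i=1}^n y_i\,\partial_{x_i}^{\,a},
\qquad x\neq y\text{ in }\Xcal,\quad a\geq1.
\]

\begin{defn}
The {\it polarization module} $M$ is the smallest subspace of $P$ that
contains $\Delta(x)=\prod_{i<j}(x_i-x_j)$, for one alphabet $x$, and is
closed under all partial derivatives and polarization operators.
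\end{defn}

Both $H$ and $M$ are stable under $S_n$, and $H$ is clearly stable under
$G$. So is $M$. Indeed, the exponentials of the $E^{(1)}_{y,x}$ generate
$SL_\infty$, and on a given polynomial any element of $G$ acts like an
element of $SL_\infty$, since its determinant can be corrected on an
unused alphabet. In particular $M$ does not depend on the choice of $x$,
and it is graded by the degree in each alphabet. We have $M\subseteq H$
(see \S\ref{ss:curves}).

\subsection{The conjectures}\label{ss:conj}

The character $\ch N$ of a polynomial $G$-module is a sum of Schur
functions $s_\lambda$ in variables $q_1,q_2,\ldots$, one for each
alphabet. Let $V_\mu$ be the irreducible $S_n$-module indexed by $\mu$,
and set
\[
\Ecal_\mu=\ch\Hom_{S_n}(V_\mu,M),\qquad
\Hcal_\mu=\ch\Hom_{S_n}(V_\mu,H).
\]
The skewing operator is given by $e_k^\perp s_\lambda=s_{\lambda/(1^k)}$;
see \cite{Mac95}. The {\it length} of a symmetric function is the largest
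number of parts of a partition $\lambda$ for which $s_\lambda$ occurs in
it. The following conjectures are from \cite{Ber20a,Ber22}.

\begin{conj}[Hook components]\label{conj:hook}
For $0\leq k\leq n-1$ we have
$e_k^\perp\Ecal_{(1^n)}=\Ecal_{(k+1,1^{n-k-1})}$.
\end{conj}

\begin{conj}[Length]\label{conj:length}
For every partition $\mu$ of $n$, the length of $\Ecal_\mu$ is $n-\mu_1$.
\end{conj}

For instance, when $n=4$ the characters are
\begin{align*}
\Ecal_{1111}&=s_6+s_{41}+s_{31}+s_{111},&
\Ecal_{22}&=s_4+s_{21}+s_2,\\
\Ecal_{211}&=s_5+s_4+s_{31}+s_3+s_{21}+s_{11},&
\Ecal_{31}&=s_3+s_2+s_1,
\end{align*}
and $\Ecal_4=1$.

\section{Alternating forms}\label{s:hook}

\subsection{Skewing and exterior variables}\label{ss:skew}

Let $\Lambda=\bigoplus_k\Lambda^k$ be the exterior algebra on
$\theta_1,\ldots,\theta_n$, with its basis of increasing products
$\theta_J$. The group $S_n$ permutes the $\theta_i$, and $G$ fixes them.
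Let $\hh$ be the span of the $\theta_i-\theta_j$, and let
$\sigma=\sum_i\theta_i$. Then
\begin{equation}\label{e:split}
\Lambda=\Lambda\hh\oplus\sigma\,\Lambda\hh,
\qquad \Lambda\hh=\ker\textstyle\sum_i\partial_{\theta_i}.
\end{equation}
Since $\Lambda^k\hh\cong V_{(n-k,1^k)}$, for every $(G\times S_n)$-module
$N$ we have
\begin{equation}\label{e:hook}
(N\otimes\Lambda^k\hh)^\epsilon\cong
\Hom_{S_n}(V_{(k+1,1^{n-k-1})},N).
\end{equation}

We need the following standard form of Weyl's theorem on polarized power
sums. It holds for any set of alphabets.

\begin{lem}\label{l:weyl}
The algebra $(P\otimes\Lambda)^{S_n}$ is generated by the elements $p_f$
and $Q_f=\sum_if_i\theta_i$, where $f$ ranges over all monomials,
including $1$.
\end{lem}

\begin{proof}
The invariants are spanned by the sums $\sum a^1_{i_1}\cdots a^r_{i_r}$
over distinct indices $i_1,\ldots,i_r$, where each $a^l$ has the form $f$
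or $f\theta$. Such a sum differs from $\prod_l(\sum_ia^l_i)$ by a
combination of sums of the same kind with fewer factors. Now use
induction on $r$.
\end{proof}

Let $N\subseteq P$ be a $(G\times S_n)$-submodule. Adjoin $k$ new
alphabets $y^1,\ldots,y^k$ to $\Xcal$, and use a bijection from $\Xcal$
onto the enlarged set to transport $N$ to a subspace $N^+$ of the
enlarged polynomial ring. Because $N$ is $G$-stable, $N^+$ does not
depend on the bijection.

\begin{defn}
We denote by $N^{[k]}$ the space of forms
$\sum_{|J|=k}F_J\theta_J\in P\otimes\Lambda^k$ such that
\begin{equation}\label{e:minors}
\sum_{|J|=k}F_J\det(y^b_i)_{i\in J,\;1\leq b\leq k}\ \in\ N^+ .
\end{equation}
\end{defn}

\begin{lem}\label{l:skew}
We have $\ch\,(N^{[k]})^\epsilon=e_k^\perp\ch N^\epsilon$. The same holds
with the alternants replaced by the multiplicity space of any $V_\mu$.
\end{lem}

\begin{proof}
The polynomials in \eqref{e:minors} are exactly those that are
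multilinear and antisymmetric in $y^1,\ldots,y^k$. By Schur--Weyl
duality, these form the isotypic component of the determinant for the
group $GL_k$ acting on the new alphabets. The correspondence between
forms and polynomials commutes with $G\times S_n$. The result now follows
from the branching rule
$s_\lambda(q,q')=\sum_\nu s_{\lambda/\nu}(q)s_\nu(q')$, on taking the
term $\nu=(1^k)$.
\end{proof}

By \eqref{e:hook} and Lemma~\ref{l:skew}, the hook-component identity for
$N$ will follow if we prove
\begin{equation}\label{e:goal}
(N^{[k]})^\epsilon=(N\otimes\Lambda^k\hh)^\epsilon .
\end{equation}

\subsection{Restriction to curves}\label{ss:curves}

Let $C$ be the quotient of $\CC[t_1,\ldots,t_n]$ by the ideal generated
by the symmetric polynomials without constant term. For $g\in C$, define
\begin{equation}\label{e:int}
\int g=\text{the coefficient of }(t_1\cdots t_n)^{n-1}
\text{ in }g\,\Delta(t).
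\end{equation}
We recall some classical facts \cite{Che55,Ste64}. The functional $\int$
is well defined and nonzero, it is supported in the top degree
$\binom n2$ of $C$, and $\int wg=\epsilon(w)\int g$. Moreover, the
pairing $(g,g')\mapsto\int gg'$ on $C$ is perfect. We extend $\int$ to
$P\otimes C\otimes\Lambda$, linearly over $P$ and $\Lambda$.

By a {\it curve} we mean a family $\gamma=(\gamma_x)_{x\in\Xcal}$ of
polynomials in one variable without constant term, all but finitely many
of them zero. Put
\[
e^\gamma=\exp\Bigl(\sum_{x\in\Xcal}\sum_{i=1}^nx_i\,\gamma_x(t_i)\Bigr)
\in P\otimes C .
\]
The series terminates, and $e^\gamma$ is invariant under the diagonal
action of $S_n$. We write $e^{x\cdot t}=\exp(\sum_ix_it_i)$ for the case
in which $\gamma$ is the $x$-axis.

\begin{prop}\label{p:curves}
The module $M$ is spanned by the polynomials $\int e^\gamma g$, where
$\gamma$ is a curve and $g\in C$.
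\end{prop}

\begin{proof}
Let $M'$ be their span. The polynomial $\int e^{x\cdot t}$ is nonzero,
alternating, and homogeneous of degree $\binom n2$, so it is a nonzero
multiple of $\Delta(x)$. Since
$\partial_{x_i}e^\gamma=\gamma_x(t_i)e^\gamma$, the space $M'$ is closed
under derivatives. Next, we have
\[
E^{(a)}_{y,x}e^\gamma=\Bigl(\sum_iy_i\gamma_x(t_i)^a\Bigr)e^\gamma
=\frac{d}{dc}\Big|_{c=0}e^{\gamma(c)},
\]
where $\gamma(c)$ is obtained from $\gamma$ by replacing $\gamma_y$ with
$\gamma_y+c\gamma_x^a$. As $\int e^{\gamma(c)}g$ is a polynomial in $c$
with values in $M'$, its coefficients lie in $M'$. Thus $M'$ is closed
under polarization, and $M\subseteq M'$.

Conversely, given $\gamma$ and $g$, choose an alphabet $z$ with
$\gamma_z=0$. Then $\int e^{z\cdot t}g=g(\partial_z)\int e^{z\cdot t}$
belongs to $M$. The operator $T=\sum_x\sum_ix_i\gamma_x(\partial_{z_i})$
is a linear combination of polarization operators, and it lowers the
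degree in $z$. Hence $M$ contains
\[
\exp(T)\int e^{z\cdot t}g=\int e^\gamma e^{z\cdot t}g .
\]
The component of this polynomial of degree zero in $z$ is
$\int e^\gamma g$.
\end{proof}

For $f\neq1$, the operator $p_f(\partial)$ multiplies $e^\gamma$ by a
symmetric polynomial in $t$ without constant term. This confirms that
$M\subseteq H$.

Now define $\omega_a=\sum_it_i^a\theta_i\in C\otimes\Lambda^1$, so that
$\omega_0=\sigma$.

\begin{cor}\label{c:forms}
The space $M^{[k]}$ is spanned by the forms
$\int e^\gamma g\,\omega_{a_1}\cdots\omega_{a_k}$, where $\gamma$ is a
curve, $g\in C$, and $a_1,\ldots,a_k\geq1$.
\end{cor}

\begin{proof}
By Proposition~\ref{p:curves}, $M^+$ is spanned by the polynomials
\[
\int e^\gamma g\,\exp\Bigl(\sum_{b,i}y^b_i\psi_b(t_i)\Bigr),
\qquad \psi_1(0)=\cdots=\psi_k(0)=0.
\]
Take the part multilinear in $y^1,\ldots,y^k$ and antisymmetrize it. This
projection preserves $M^+$. It replaces the last exponential by
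$\frac1{k!}\det\bigl(\sum_iy^b_i\psi_{b'}(t_i)\bigr)_{b,b'}$. By the
Cauchy--Binet formula, the determinant corresponds under
\eqref{e:minors} to the form
$\prod_{b=1}^k\bigl(\sum_i\psi_b(t_i)\theta_i\bigr)$, which is
multilinear in the $\psi_b$.
\end{proof}

\begin{prop}\label{p:M}
Equation \eqref{e:goal} holds for $N=M$.
\end{prop}

\begin{proof}
For $a\geq1$ we have $\omega_a\in C\otimes\hh$, since $\sum_it_i^a=0$ in
$C$. By Lemma~\ref{l:weyl} for one alphabet, the algebra
$(C\otimes\Lambda)^{S_n}$ is generated by the $\omega_a$ with $a\geq0$.
It follows from \eqref{e:split} that the products
$\omega_{a_1}\cdots\omega_{a_k}$ with all $a_l\geq1$ span
$\Omega=(C\otimes\Lambda^k\hh)^{S_n}$.

For each curve $\gamma$, consider the map
\[
\phi_\gamma\colon C\otimes\Lambda^k\hh\to M\otimes\Lambda^k\hh,
\qquad \phi_\gamma(\omega)=\int e^\gamma\omega .
\]
It satisfies $\phi_\gamma(w\omega)=\epsilon(w)\,w\phi_\gamma(\omega)$. By
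Proposition~\ref{p:curves} and Corollary~\ref{c:forms},
\[
M\otimes\Lambda^k\hh=\sum_\gamma\phi_\gamma(C\otimes\Lambda^k\hh),
\qquad
M^{[k]}=\sum_\gamma\phi_\gamma(C\cdot\Omega).
\]
The modules $C\otimes\Lambda^k\hh$ and $C\cdot\Omega$ have the same
invariants, namely $\Omega$. Hence the alternating part of each of the
displayed spaces is $\sum_\gamma\phi_\gamma(\Omega)$.
\end{proof}

\subsection{The full space of harmonics}\label{ss:H}

For $H$ we have equations in place of generators. Put
$D_f=\sum_if_i(\partial)\,\partial_{\theta_i}$.

\begin{lem}\label{l:equations}
The space $H^{[k]}$ consists of the forms $F\in H\otimes\Lambda^k\hh$
such that $D_fF=0$ for all $f\neq1$.
\end{lem}

\begin{proof}
Apply the power sum operators in the enlarged set of alphabets to the
polynomial in \eqref{e:minors}. Those not involving the $y^b$ kill it if
and only if every $F_J$ is harmonic. Those of degree one in the $y^b$
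kill it if and only if $D_fF=0$ for every monomial $f$, by expansion of
the minors along a column. Those of higher degree in the $y^b$ always
kill it, because no term of a minor contains two variables with the same
subscript. Finally, by \eqref{e:split}, the equation $D_1F=0$ says that
$F\in P\otimes\Lambda^k\hh$.
\end{proof}

The next lemma shows that the equations with $f\neq1$ are automatic for
alternating forms.

\begin{lem}\label{l:anticommute}
If $f\neq1$ and $A\in(P\otimes\Lambda)^\epsilon$, then
$Q_fA\in I\otimes\Lambda$.
\end{lem}

\begin{proof}
The form $\Theta=\theta_1\cdots\theta_n$ is alternating. Let $\Lambda'$
be the exterior algebra on the $\partial_{\theta_i}$. Application to
$\Theta$ is a bijection $P\otimes\Lambda'\to P\otimes\Lambda$, and it
carries the invariants onto the alternants. By Lemma~\ref{l:weyl} for
$P\otimes\Lambda'$, we may therefore assume that
\[
A=h\,K_{g_1}\cdots K_{g_r}\Theta,\qquad\text{where}\quad
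h\in P^{S_n},\quad K_g=\sum_ig_i\,\partial_{\theta_i},
\]
and $g_1,\ldots,g_r$ are monomials. As operators,
$Q_fK_g+K_gQ_f=p_{fg}$, and $p_{fg}\in I$ because $fg\neq1$. We can
therefore move $Q_f$ to the right modulo $I\otimes\Lambda$, until it
meets $\Theta$ and gives zero.
\end{proof}

\begin{prop}\label{p:H}
Equation \eqref{e:goal} holds for $N=H$.
\end{prop}

\begin{proof}
Extend the pairing to $P\otimes\Lambda$ by making the $\theta_J$
orthonormal. Then $D_f$ is adjoint to multiplication by $Q_f$. Let
$F\in(H\otimes\Lambda^k\hh)^\epsilon$ and $f\neq1$. For every alternating
$A$, Lemma~\ref{l:anticommute} gives
$\langle A,D_fF\rangle=\langle Q_fA,F\rangle=0$. The form $D_fF$ is
itself alternating, and the pairing is nondegenerate on alternating
forms. Hence $D_fF=0$, and Lemma~\ref{l:equations} completes the proof.
\end{proof}

\subsection{Main theorem}\label{ss:main}

Combining Propositions~\ref{p:M} and~\ref{p:H} with \eqref{e:hook} and
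Lemma~\ref{l:skew}, we obtain the following.

\begin{thm}\label{t:hook}
For all $n$ and $0\leq k\leq n-1$, we have
\[
e_k^\perp\Ecal_{(1^n)}=\Ecal_{(k+1,1^{n-k-1})}
\qquad\text{and}\qquad
e_k^\perp\Hcal_{(1^n)}=\Hcal_{(k+1,1^{n-k-1})}.
\]
In particular, Conjecture~\ref{conj:hook} is true.
\end{thm}

\section{Lengths}\label{s:length}

Throughout this section $n=j+m$ with $m\geq1$. The groups $S_j$ and $S_m$
permute the first $j$ and the last $m$ subscripts, respectively.

\subsection{The upper bound}

\begin{lem}\label{l:upper}
If $\lambda_1=m$, then $\Hcal_\lambda$ and $\Ecal_\lambda$ have length at
most $j$.
\end{lem}

\begin{proof}
Since $V_\lambda$ has nonzero $S_m$-invariants and $M\subseteq H$, it
suffices to bound the length of $\ch H^{S_m}=\ch\,(P/I)^{S_m}$. Let $P'$
be the subring of $P$ generated by the variables with subscripts at most
$j$. By Lemma~\ref{l:weyl}, $P^{S_m}$ is generated over $P'$ by the sums
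$\sum_{i>j}f_i$ with $f\neq1$. Modulo $I$ these are equal to
$-\sum_{i\leq j}f_i$. Thus $(P/I)^{S_m}$ is a quotient of $P'$, whose
character has length $j$ by the Cauchy identity.
\end{proof}

\subsection{An ideal in the coinvariant algebra}

To obtain a lower bound we look for representations of $S_n$ inside
$M^{[j]}$. Write
\[
\omega_1\omega_2\cdots\omega_j=\sum_{|J|=j}d_J\theta_J,\qquad
d_J=\det(t_i^a)_{i\in J,\;1\leq a\leq j},
\]
and let $L\subseteq C$ be the ideal generated by the $d_J$.

\begin{lem}\label{l:L}
The $S_n$-module $L$ is isomorphic to a submodule of $M^{[j]}$.
\end{lem}

\begin{proof}
By Corollary~\ref{c:forms}, the rule
$g\mapsto\int e^{x\cdot t}g\,\omega_1\cdots\omega_j$ defines an
equivariant map $C\otimes\epsilon\to M^{[j]}$. An element $g$ is in its
kernel if and only if $\int g\,t^\alpha d_J=0$ for all monomials
$t^\alpha$ and all $J$. So the kernel is the orthogonal complement
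$L^\perp$ for the pairing on $C$. Since $C/L^\perp\cong
L^*\otimes\epsilon$, the image is isomorphic to $L^*\cong L$.
\end{proof}

\begin{lem}\label{l:nonzero}
Let $g\in\CC[t_1,\ldots,t_j]$ be nonzero, of degree less than $m$ in each
variable. Then $g\,d_{\{1,\ldots,j\}}$ is nonzero in $C$.
\end{lem}

\begin{proof}
Let $\Delta'$ and $\Delta''$ be the Vandermonde determinants in the first
$j$ and the last $m$ variables. Then
\[
\Delta(t)=\Delta'\Delta''\prod_{i\leq j<l}(t_i-t_l),\qquad
d_{\{1,\ldots,j\}}=\pm t_1\cdots t_j\,\Delta' .
\]
We first evaluate $\int h\Delta''$ for $h\in\CC[t_1,\ldots,t_j]$, using
\eqref{e:int}. The total degree required in the last $m$ variables is
$m(n-1)=m(m-1)+jm$. It can be reached only by choosing $-t_l$ from every
factor $t_i-t_l$. The coefficient of $(t_{j+1}\cdots t_n)^{m-1}$ in
$(\Delta'')^2$ is $\pm m!$. Hence
\begin{equation}\label{e:partial}
\int h\Delta''=\pm m!\cdot\bigl(\text{coefficient of }
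(t_1\cdots t_j)^{n-1}\text{ in }h\Delta'\bigr).
\end{equation}

Now put $\tilde g=(t_1\cdots t_j)^{m-1}\,\bar
g(t_1^{-1},\ldots,t_j^{-1})$, where the bar conjugates the coefficients.
By the degree hypothesis, $\tilde g$ is a polynomial. Take
$h=\tilde g\,g\,d_{\{1,\ldots,j\}}$. On the torus
$|t_1|=\cdots=|t_j|=1$ we have
$\Delta'=\pm(t_1\cdots t_j)^{j-1}\overline{\Delta'}$, and therefore
\[
h\Delta'=\pm(t_1\cdots t_j)^{n-1}\,|g\Delta'|^2 .
\]
Up to sign, the coefficient in \eqref{e:partial} is the average of
$|g\Delta'|^2$ over the torus, which is positive.
\end{proof}

\subsection{Proof of the length conjecture}

\begin{thm}\label{t:length}
For every partition $\mu$ of $n$, both $\Ecal_\mu$ and $\Hcal_\mu$ have
length exactly $n-\mu_1$. In particular, Conjecture~\ref{conj:length} is
true.
\end{thm}

\begin{proof}
Take $m=\mu_1$ and $\nu=(\mu_2,\mu_3,\ldots)$, a partition of $j$. By
Lemma~\ref{l:upper} and the inclusion $M\subseteq H$, it is enough to
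show that $e_j^\perp\Ecal_\mu\neq0$.

The polynomials $g$ of degree less than $m$ in each of $t_1,\ldots,t_j$
form the $S_j$-module $(\CC^m)^{\otimes j}$. It contains $V_{\nu'}$,
since the conjugate partition $\nu'$ has $\nu_1\leq m$ parts. The element
$d_{\{1,\ldots,j\}}$ is alternating for $S_j$ and invariant for $S_m$. By
Lemma~\ref{l:nonzero}, it follows that $L^{S_m}$ contains $V_\nu$. By the
Pieri rule, $L$ then contains some $V_\lambda$ for which $\lambda/\nu$ is
a horizontal strip of size $m$. In particular $\lambda_1\geq m$.

Lemmas~\ref{l:L} and~\ref{l:skew} give $e_j^\perp\Ecal_\lambda\neq0$, so
$\Ecal_\lambda$ has length at least $j$. Lemma~\ref{l:upper} now forces
$\lambda_1\leq m$. The strip $\lambda/\nu$ therefore has one cell in
every column of $\lambda$. This means that $\nu$ is $\lambda$ with its
first row removed, so $\lambda=\mu$.
\end{proof}

\section{Extensions and applications}\label{s:other}

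\subsection{Coxeter groups}

Let $W$ be a finite real reflection group. In this subsection $\hh$
denotes its complexified reflection representation, with $\hh^W=0$. Each
alphabet, as well as $t$ and $\theta$, is now a system of orthonormal
coordinates on $\hh$. Let $M_W$ be the smallest space that contains the
product of the positive roots in one alphabet and is closed under
derivatives and the operators $\sum_iy_i\,\eta_i(\partial_x)$, where
$x\neq y$ and $\eta\colon\hh\to\hh$ is any $W$-equivariant polynomial
map.

\begin{thm}\label{t:coxeter}
For every $k\geq0$, we have
\[
e_k^\perp\ch M_W^\epsilon=\ch\Hom_W(\Lambda^k\hh\otimes\epsilon,\,M_W).
\]
\end{thm}

\begin{proof}
Let $C$ be the coinvariant algebra of $W$ and $\int$ a nonzero functional
on its top degree. The facts recalled after \eqref{e:int} still hold
\cite{Che55,Ste64}, the top degree being the number of positive roots.
Define a curve to be a finitely supported family of equivariant
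polynomial maps $\gamma_x\colon\hh\to\hh$. These vanish at the origin
because $\hh^W=0$. Put $e^\gamma=\exp(\sum_xx\cdot\gamma_x(t))$.

The proofs of Lemma~\ref{l:skew}, Proposition~\ref{p:curves} and
Corollary~\ref{c:forms} go through, with $\eta\circ\gamma_x$ in place of
$\gamma_x^a$ and the forms $\theta\cdot\eta(t)$ in place of the
$\omega_a$. By Solomon's theorem \cite{Sol63},
$(\CC[t]\otimes\Lambda\hh)^W$ is generated over $\CC[t]^W$ by the
differentials of the basic invariants. These have the form
$\theta\cdot\eta(t)$, so the products of $k$ such forms span
$(C\otimes\Lambda^k\hh)^W$. The second paragraph of the proof of
Proposition~\ref{p:M} now applies.
\end{proof}

\subsection{Inert variables}

We return to $S_n$. Bergeron's rectangular analogs of $M$ \cite{Ber20a}
are built from determinants that involve an additional {\it inert} set of
variables, which are permuted but not differentiated or polarized. The
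hook-component identity extends to modules of this kind.

Let $U=\CC[u_1^{\pm1},\ldots,u_n^{\pm1}]$, with trivial $G$-action. Given
an $n$-element set $D=\{(a_l,b_l)\}\subseteq\NN\times\ZZ$, put
$\Delta_D=\det(x_i^{a_l}u_i^{b_l})$. Let $N_D\subseteq P\otimes U$ be the
space generated from $\Delta_D$ by the derivatives and polarization
operators of $P$, and let $N'_D=\sum_{f\neq1}p_f(\partial)N_D$.

\begin{thm}\label{t:inert}
Suppose that for some $b$ the set $\{a:(a,b)\in D\}$ is equal to
$\{0,\ldots,c-1\}$, with $c\geq1$. Then for $N=N_D$ and for
$N=N_D/N'_D$, we have
\[
e_k^\perp\ch N^\epsilon=\ch\Hom_{S_n}(V_{(k+1,1^{n-k-1})},N),
\qquad 0\leq k\leq n-1.
\]
\end{thm}

\begin{proof}
Let $\pi_i$ be the projection of $U$ onto the span of the monomials in
which $u_i$ has exponent $b$. The alternant $A=\Delta_D$ satisfies
\begin{equation}\label{e:row}
\sum_i\pi_iA=cA,\qquad
\sum_i\pi_i\,\partial_{x_i}^{\,a}A=0\quad(a\geq1).
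\end{equation}
For the second equation, note that the operator acts on one column of the
determinant at a time, and turns it into zero or a multiple of another
column. We prove the identity for the module $N$ generated by any finite
set of alternants $A\in\CC[x]\otimes U$ that satisfy \eqref{e:row}.

For $g\in\CC[t]$ put $\int_Ag=(g(\partial_x)A)|_{x=0}\in U$. This
vanishes in large degrees, and $\int_Ae^{x\cdot t}=A$ by Taylor's
formula. The arguments of \S\ref{ss:curves} show that $N$ is spanned by
the elements $\int_Ae^\gamma g$, and $N^{[k]}$ by the forms
$\int_Ae^\gamma g\,\omega_{a_1}\cdots\omega_{a_k}$ with all $a_l\geq1$.
The space $(N\otimes\Lambda^k)^\epsilon$ is spanned by the forms
$\int_Ae^\gamma\omega$ with $\omega\in(\CC[t]\otimes\Lambda^k)^{S_n}$.
By Lemma~\ref{l:weyl}, reduction modulo $\sigma$ is therefore a
surjection
\[
(N^{[k]})^\epsilon\to
\bigl(N\otimes(\Lambda^k/\sigma\Lambda^{k-1})\bigr)^\epsilon
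\cong(N\otimes\Lambda^k\hh)^\epsilon .
\]

To see that it is injective, let $\delta=\sum_i\pi_i\partial_{\theta_i}$.
The second equation in \eqref{e:row} gives $\sum_i\pi_i\int_At_i^ah=0$
for all $h$ and $a\geq1$, so $\delta$ kills $N^{[k]}$. The first gives
$\delta\sigma+\sigma\delta=c$ on $N\otimes\Lambda$. If $F\in N^{[k]}$ is
divisible by $\sigma$, then $cF=\delta\sigma F+\sigma\delta F=0$. The
identity for $N$ now follows from \eqref{e:hook} and the proof of
Lemma~\ref{l:skew}.

It remains to treat the quotient. We claim that $N'_D$ is spanned by the
elements $\int_{\Delta_D}e^\gamma g\sum_it_i^a$ with $a\geq1$. It is
contained in their span because $p_f(\partial)$ multiplies $e^\gamma$ by
a symmetric polynomial without constant term. Conversely, choose an
alphabet $z$ with $\gamma_z=0$, apply $\sum_i\partial_{z_i}^{\,a}$ to
$\int_{\Delta_D}e^\gamma e^{z\cdot t}g$, and take the component of degree
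zero in $z$. This proves the claim. Thus $N'_D$ is generated by the
alternants $\sum_i\partial_{x_i}^{\,a}\Delta_D$, which also satisfy
\eqref{e:row}. Subtracting characters completes the proof.
\end{proof}

The hypothesis holds with $b=0$ for the diagram
\[
D=\bigl\{\bigl(\lfloor lm/n\rfloor,\ l-\lfloor lm/n\rfloor\bigr):
0\leq l<n\bigr\}
\]
attached to any $m\times n$ rectangle, since $l-\lfloor lm/n\rfloor$ is
monotone in $l$ and vanishes at $l=0$.

\subsection{Generation of alternants}

Haiman's operator theorem \cite{Hai02} says that $M$ and $H$ agree in two
alphabets. Rhoades and Wilson \cite{RhWi24} proved that the harmonic
forms in one alphabet are generated from $\Delta(x)$ by the derivatives
$\partial_{x_i}$ and the operators $\sum_i\theta_i\partial_{x_i}^{\,a}$,
$a\geq1$. By Corollary~\ref{c:forms} and Lemma~\ref{l:equations}, this
says that $M^{[l]}$ and $H^{[l]}$ agree in one alphabet. In terms of
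characters, for all $\mu$ and $l$,
\begin{equation}\label{e:operator}
(\Hcal_\mu-\Ecal_\mu)(q_1,q_2)=0,\qquad
\bigl(e_l^\perp(\Hcal_\mu-\Ecal_\mu)\bigr)(q_1)=0 .
\end{equation}
Because Theorem~\ref{t:hook} holds for both modules, it enlarges the
range of these results for the alternants.

\begin{cor}
If $\lambda$ does not contain $(3,3,2)$, then $s_\lambda$ has the same
coefficient in $\Ecal_{(1^n)}$ and in $\Hcal_{(1^n)}$. That is, every
alternating harmonic of $GL$-type $\lambda$ is generated from the
Vandermonde determinant.
\end{cor}

\begin{proof}
The difference $F=\Hcal_{(1^n)}-\Ecal_{(1^n)}$ is Schur positive, of
length less than $n$. By Theorem~\ref{t:hook} and \eqref{e:operator}, we
have $(e_k^\perp F)(q_1,q_2)=0$ and $(e_l^\perp e_k^\perp F)(q_1)=0$ for
all $k$ and $l$. The hypothesis says that $\lambda_3\leq1$ or
$\lambda_2\leq2$. In the first case, deleting the first column of
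$\lambda$ leaves at most two rows. In the second, deleting the first two
columns leaves at most one row. In either case $s_\lambda$ would
contribute positively to one of these vanishing polynomials, so it does
not occur in $F$.
\end{proof}

\subsection{Superspace}

Let $R^{(a,b)}$ be the coinvariant ring of $S_n$ in $a$ sets of commuting
and $b$ sets of anticommuting variables. Lentfer \cite{Len25b} proved
Bergeron's conjecture \cite{Ber20b} that its character is determined by
that of $H$. In our notation, the graded multiplicity of $V_\mu$ in
$R^{(a,b)}$ is
\[
m^{(a,b)}_\mu=\sum_{k_1,\ldots,k_b}v_1^{k_1}\cdots v_b^{k_b}\,
\bigl(e_{k_1}^\perp\cdots e_{k_b}^\perp\Hcal_\mu\bigr)(q_1,\ldots,q_a).
\]
Theorem~\ref{t:hook} therefore has the following consequence.

\begin{cor}
For all $a,b\geq0$, we have
\[
m^{(a,b+1)}_{(1^n)}=\sum_{k=0}^{n-1}v_{b+1}^{\,k}\,
m^{(a,b)}_{(k+1,1^{n-k-1})}.
\]
\end{cor}

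The cases $(a,b)=(1,0)$, $(0,2)$ and $(2,0)$ concern the sign characters
studied in \cite{SwWa21}, \cite{Len25a} and \cite{JiLe26}, respectively.

\end{document}
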